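\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\h}{\mathrm h}
\newcommand{\vs}{\varsigma}
\newcommand{\wU}{\widetilde U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ \underline{#1}\ }

\title{On the unconditional hydrostatic limit of the 3D Oldroyd-B model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
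\maketitle

\begin{abstract}
We justify the hydrostatic approximation of the three-dimensional Oldroyd-B model for small data that are analytic only in the horizontal variables, without assuming any bound on the solutions and without preparing the initial stress. Between no-slip walls, the rescaled system has global solutions which decay exponentially, uniformly in the thickness $\eps$, and converge at the optimal rate $\eps$. In a periodic layer the same holds on any prescribed time interval, up to a vertical shift, and globally for a class of axisymmetric flows. We also show that the exponential decay previously asserted for general periodic data is false.
\end{abstract}

\section{Introduction}

Let an Oldroyd-B fluid fill the thin layer $\R^2\times\eps Y$, where $Y=(0,1)$ or $Y=\T=\R/\mathbb Z$. Its velocity $\mathcal U$, pressure $\mathcal P$ and symmetric elastic stress $\mathcal T$ obey
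\begin{equation}\label{OB}
\left\{\begin{aligned}
&\p_t\mathcal U+\mathcal U\cdot\nabla\mathcal U-\tfrac{\theta}{\mathbf{Re}}\Delta\mathcal U+\nabla\mathcal P=\dv\mathcal T,\qquad \dv\mathcal U=0,\\
&\mathbf{We}\,\big(\p_t\mathcal T+\mathcal U\cdot\nabla\mathcal T+Q(\mathcal T,\nabla\mathcal U)\big)+\mathcal T=\tfrac1{\mathbf{Re}}E(\nabla\mathcal U).
\end{aligned}\right.
\end{equation}
Here $(\nabla\mathcal U)_{ij}=\p_j\mathcal U_i$, the parameters $0<\theta<1$ and $|b|\le1$ are fixed, and
\[
E(L)=(1-\theta)(L+L^T),\qquad Q(\tau,L)=\tfrac{b-1}2(L\tau+\tau L^T)+\tfrac{b+1}2(L^T\tau+\tau L).
\]

The model goes back to Oldroyd \cite{Old}. In a fixed domain, small strong solutions were constructed by Guillop\'e--Saut \cite{GS} and Chemin--Masmoudi \cite{CM}, and global weak solutions for $b=0$ by Lions--Masmoudi \cite{LM}. Molinet--Talhouk \cite{MT} treated the limit $\mathbf{We}\to0$ with ill-prepared data. In thin domains, Bayada--Chupin--Grec \cite{BCG} justified a stationary lubrication model for $b=0$. When inertia survives in the limit, a horizontal derivative is lost, and even the Newtonian hydrostatic equations can be ill-posed \cite{Ren}. Paicu--Zhang--Zhang \cite{PZZ} justified the Newtonian limit globally in a two-dimensional strip for small horizontally analytic data. We refer to \cite{GMV,WW} for convex Gevrey data and to \cite{LY} for a hyperbolic variant. The work closest to ours is that of Paicu--Yu--Zhu \cite{PYZ}. They derived the hydrostatic limit of \eqref{OB} for $Y=\T$ and gave an $O(\eps)$ error estimate for well-prepared data, \emph{assuming} that the rescaled solutions exist and satisfy uniform analytic bounds. Our aim is to dispense with that assumption.

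As in \cite{PYZ}, take $\mathbf{Re}=\eps^{-2}$, $\mathbf{We}=\eps$ and $(\mathcal U,\mathcal P,\mathcal T)=(U^\eps,p^\eps,\eps\tau^\eps)(t,x,y/\eps)$, with $U^\eps=(u^\eps,\eps v^\eps)$. Write $\nabla_\eps=(\eps\nabla_x,\p_y)$, and define $\dv_\eps$, $\Delta_\eps$ accordingly. On $\R^2\times Y$ we obtain
\begin{equation}\label{scaled}
\left\{\begin{aligned}
&(\p_t+u^\eps\cdot\nabla_x+v^\eps\p_y)U^\eps+\eps^{-1}\nabla_\eps p^\eps=\dv_\eps(\theta\nabla_\eps U^\eps+\tau^\eps),\\
&\eps(\p_t+u^\eps\cdot\nabla_x+v^\eps\p_y)\tau^\eps+\tau^\eps+Q(\tau^\eps,\nabla_\eps U^\eps)=E(\nabla_\eps U^\eps),\\
&\dv_xu^\eps+\p_yv^\eps=0,\qquad (u^\eps,v^\eps,\tau^\eps)|_{t=0}=(u_0,v_0,\tau_0).
\end{aligned}\right.
\end{equation}
For $s\in\R^2\subset\R^3$ and $\sigma=1-b^2$, the equation $\tau+Q(\tau,s\otimes e_3)=E(s\otimes e_3)$ is solved by
\[
\Sigma(s)=\frac{1-\theta}{1+\sigma|s|^2}\begin{pmatrix}(1-b)\,s\otimes s&s\\ s^T&-(1+b)|s|^2\end{pmatrix},
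\]
and this is the only solution when $s$ is small. The formal limit found in \cite{PYZ} is thus $\tau=\Sigma(\p_yu)$ and
\begin{equation}\label{limit}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla_xu+v\p_yu+\nabla_xp=\p_y\Big(\theta\p_yu+\frac{(1-\theta)\p_yu}{1+\sigma|\p_yu|^2}\Big),\\
&\p_yp=0,\qquad \dv_xu+\p_yv=0,\qquad u|_{t=0}=u_0.
\end{aligned}\right.
\end{equation}
We normalize $v$ by $v|_{y=0}=0$. We work on a time interval $[0,T)$ in three settings.
\begin{itemize}
\item[(D)] $Y=(0,1)$, the velocity vanishes on $\p Y$, and $T=\infty$.
\item[(P)] $Y=\T$, and $T\in[1,\infty)$ is arbitrary.
\item[(S)] $Y=\T$, $T=\infty$, and the data are equivariant under all maps $(x,y)\mapsto(Rx,\pm y)$ with $R\in O(2)$. Thus the flow is axisymmetric without swirl and symmetric about $y=0$.
\end{itemize}
The data satisfy $\dv_xu_0+\p_yv_0=0$ and the boundary condition. Given $a>0$, we put
\[
\delta=\|e^{a|D_x|}(u_0,v_0)\|_{L^2_xH^2_y}+\|e^{a|D_x|}\tau_0\|_{L^2_xH^1_y},\qquad\gamma=\theta/4,\qquad\mu=\gamma/2 .
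\]
A solution of \eqref{scaled} is called \emph{strong} if, on bounded time intervals, $U^\eps\in H^1_tL^2\cap L^2_tH^2$, $\tau^\eps\in H^1_{t,x,y}$, and $\nabla U^\eps$, $\tau^\eps$ are bounded.

Our first theorem provides the solutions and the uniform bounds.

\begin{thm}\label{th1}
In each of the settings {\rm(D), (P), (S)} there are $\delta_0,C>0$, depending only on $\theta$, $a$ and, in case {\rm(P)}, on $T$, with the following property. If $\delta\le\delta_0$, then \eqref{scaled} has a unique strong solution on $[0,T)$ for every $\eps\in(0,1]$, the system \eqref{limit} has a solution $u$ on $[0,T)$, and
\begin{equation}\label{decay}
\|(U^\eps,\nabla_\eps U^\eps,\tau^\eps)(t)\|_{L^2\cap L^\infty}+\|(u,\p_yu)(t)\|_{L^2\cap L^\infty}\le C\delta e^{-\gamma t}.
\end{equation}
In the material coordinates of Section \ref{sec:coord}, these solutions are analytic in $x$ with radius at least $a/2$ and satisfy \eqref{ball}. No other solution of \eqref{limit} satisfies \eqref{ball} in these coordinates.
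\end{thm}

The second theorem gives the convergence. An unprepared stress produces the initial layer
\[
\tau^L(t)=\exp\big(-\tfrac t\eps(\mathrm{Id}+Q_0)\big)\big(\tau_0-\Sigma(\p_yu_0)\big),\qquad Q_0\tau=Q(\tau,\p_yu_0\otimes e_3).
\]
Let $y=h^\eps(t,x)$ be the material surface of the flow \eqref{scaled} that starts from $y=0$, and write $f_*(t,x,y)=f(t,x,y+h^\eps(t,x))$.

\begin{thm}\label{th2}
Under the assumptions of Theorem \ref{th1}, we have $h^\eps=0$ in cases {\rm(D)} and {\rm(S)}, and $|h^\eps|\le C\delta$ in case {\rm(P)}. For all $\eps\in(0,1]$,
\begin{equation}\label{rate}
\|e^{\mu t}(u^\eps_*-u)\|_{L^\infty(0,T;L^2)}+\big\|e^{\mu t}\big(\p_y(u^\eps_*-u),\ \tau^\eps_*-\Sigma(\p_yu)-\tau^L\big)\big\|_{L^2(0,T;L^2)}\le C\delta\eps .
\end{equation}
In cases {\rm(D)} and {\rm(S)}, also $\|e^{\mu t}(v^\eps-v)\|_{L^\infty(0,T;L^2)}\le C\delta\eps$. The rate is optimal: if $(u_0,v_0)=0$ and $\p_y^2(\tau_{0,13},\tau_{0,23})\not\equiv0$, then $u=0$ and $\liminf_{\eps\to0}\eps^{-1}\|u^\eps(\eps)\|_{L^2}>0$.
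\end{thm}

\begin{remark}
Theorem 1.2 of \cite{PYZ} requires an a priori bound on $(U^\eps,\tau^\eps)$, the relation $\tau_0=\Sigma(\p_yu_0)$, zero vertical means, and more than $5/2$ vertical derivatives of $u_0$. None of these is needed here. With our rougher data the error is measured in $L^2_y$, rather than in a higher Sobolev norm as in \cite{PYZ}. It is controlled in horizontally analytic norms in material coordinates, see \eqref{framerate}. We do not claim the Eulerian analytic bound assumed in \cite{PYZ}.
\end{remark}

\begin{remark}
The shift in case (P) reflects the invariance of the equations in \eqref{limit} under $y\mapsto y+h(t,x)$, with $v$ modified accordingly. For \eqref{limit} one may therefore impose either $v|_{y=0}=0$ or, as in \cite{PYZ}, $\int_\T v\,dy=0$. For \eqref{scaled} there is no such freedom.
\end{remark}

Theorem 1.1 of \cite{PYZ} asserts that \eqref{limit} has a global, exponentially decaying solution on $\R^2\times\T$ for all small analytic data with $\int_\T u_0\,dy=0$. Its proof uses that this mean remains zero, which is true with one horizontal variable but not with two. The assertion itself fails, and this is why we distinguish (P) from (D) and (S).

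\begin{prop}\label{counter}
Let $Y=\T$ and $u_0=\alpha\cos(2\pi y)\,(e^{-|x|^2},0)$. Given $K,C>0$, for all small $\alpha>0$ the system \eqref{limit}, with either normalization of $v$, has no global solution such that
\begin{equation}\label{false}
\sup_{t\ge0}e^{Kt}\|(u,\nabla_xu,\p_yu)(t)\|_{L^2\cap L^\infty}+\|\p_y^2u\|_{L^2(0,\infty;L^2)}\le C\alpha .
\end{equation}
\end{prop}

This datum meets the hypotheses of \cite[Theorem 1.1]{PYZ}, whose conclusion implies \eqref{false}. The obstruction is the vertical mean of $u$, which solves a forced two-dimensional Euler equation. Its role in the primitive equations is well known, see Lin--Liu--Titi \cite{LLT}. We leave open whether all small periodic solutions are global.

The main difficulty in Theorem \ref{th1} is the term $v^\eps\p_y\tau^\eps$. The stress is not diffused, and the solution $\tau_0(x,y-tv(x))$ of $\p_t\tau+v(x)\p_y\tau=0$ is in general not analytic in $x$ unless $\tau_0$ is analytic in $y$. We remove this term by following the fluid in the vertical direction only. Such semi-Lagrangian coordinates are due to Zakharov \cite{Zak}, and were used for hydrostatic flows in \cite{Bre,BD}. The resulting quasilinear system is solved by maximal regularity, in the spirit of \cite{DM}, with estimates that are uniform in $\eps$. The shrinking radius of analyticity is taken from \cite{Che,PZZ}, and the order of the time and frequency norms from \cite{CL}. The cancellation between velocity and stress in the error estimate is classical and is also used in \cite{PYZ}.

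\medskip
\noindent\textbf{Notation.} We write $W=(W_\h,W_3)$ and $S_{\h3}=(S_{13},S_{23})$. The symbol $\lesssim$ hides constants with the dependence stated in Theorem \ref{th1}, and $\widehat f$ is the Fourier transform in $x$. For a nonincreasing radius $\rho(t)\ge0$ and a space $B$ of functions of $(t,z)\in(0,T)\times Y$, set
\[
f_\rho=e^{\rho(t)|\xi|}\widehat f,\qquad \|f\|_{\rho,B}=\Big\|\langle\xi\rangle^2\|f_\rho(\cdot,\xi,\cdot)\|_B\Big\|_{L^2_\xi}.
\]
The index $\infty$ stands for $B=L^\infty_{t,z}$. The index $X$ stands for $B=L^6_{\rm ul}(L^2_z)$, where $\|f\|_{L^6_{\rm ul}}=\sup_n\|f\|_{L^6((n,n+1)\cap(0,T))}$. Note that $L^\infty_{t,z}\subset X$. By Minkowski's inequality, $\|f\|_{\rho,L^k_tL^l_z}$ controls the norms of $f$ in $L^k_tL^2_{x,z}$ and $L^k_tL^\infty_xL^l_z$ when $k,l\ge2$. Products are always estimated by Lemma \ref{product}.

\section{Uniform well-posedness of the equations \eqref{scaled} and \eqref{limit}: Proof of Theorem \ref{th1}}

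In this section $\eps\in[0,1]$, the value $\eps=0$ corresponding to \eqref{limit}. We fix
\[
\rho(t)=\tfrac a4(2+e^{-\gamma t}),\qquad d(t,\xi)=-\rho'(t)|\xi|=\tfrac{a\gamma}4e^{-\gamma t}|\xi| .
\]
The new vertical variable is $z$, so that $\nabla_\eps=(i\eps\xi,\p_z)$ at a frequency $\xi\ne0$. Define $\cH\subset L^2(Y;\mathbb C^3)$ by
\[
\cH=\{\dv_\eps w=0,\ w_3|_{\p Y}=0\}\quad(\eps>0),\qquad \cH=\Big\{w_3=0,\ \xi\cdot\int_Yw_\h\,dz=0\Big\}\quad(\eps=0).
\]
The orthogonal complement of $\cH$ consists of the fields $\nabla_\eps q$, $q\in H^1(Y)$, if $\eps>0$. If $\eps=0$, it consists of the fields whose horizontal part is a constant multiple of $\xi$. Let $P$ be the orthogonal projection onto $\cH$, and let $A=-P\Delta_\eps$ with domain $\{w\in\cH\cap H^2:w|_{\p Y}=0\}$. We use the same letters for the induced operators on functions of $(x,z)$.

\subsection{Proof of Theorem \ref{th1}: Material coordinates}\label{sec:coord}

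The unknowns are a field $W$ with $\widehat W(t,\xi)\in D(A)$ and a symmetric tensor $S$. We associate with $W$ the quantities
\begin{gather*}
G=\int_0^t(\nabla_xW_3,-\dv_xW_\h)\,dt',\qquad J=1+G_3,\qquad F=I+e_3\otimes G,\\
\wU=J^{-1}FW,\qquad V=\wU_\h=J^{-1}W_\h,\qquad \nabla^G=\nabla_\eps-J^{-1}G\,\p_z,\qquad L=\nabla^G\wU .
\end{gather*}
Then $\wU_3=W_3+G_\h\cdot V$, $F^T\nabla^G=\nabla_\eps$, and
\begin{equation}\label{cont}
\p_tJ+\dv_x(JV)=0,\qquad\int_YJ\,dz=1 .
\end{equation}
We shall solve
\begin{equation}\label{frame}
\left\{\begin{aligned}
&PF^T\big[(\p_t+V\cdot\nabla_x)\wU-\dv^G(\theta L+S)\big]=0,\\
&\eps(\p_t+V\cdot\nabla_x)S+S+Q(S,L)=E(L),
\end{aligned}\right.
\end{equation}
with $W(0)=(u_0,\eps v_0)$ and, if $\eps>0$, $S(0)=\tau_0$. The norm is
\begin{align*}
\tn{(W,S)}={}&\|e^{\gamma t}(W,\nabla_\eps W,S)\|_{\rho,\infty}+\|e^{\gamma t}(\p_tW,\nabla_\eps^2W,\nabla_\eps S)\|_{\rho,X}\\
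&+\|(\nabla_xW,\eps\nabla_x\nabla_\eps S)\|_{\rho,X}+\|\eps\nabla_xS\|_{\rho,\infty}.
\end{align*}
Lemma \ref{damp}(ii) gives
\begin{equation}\label{G}
\|(G,\nabla_\eps G)\|_{\rho,\infty}+\|(\nabla_\eps^2G,e^{-\gamma t}\nabla_xG)\|_{\rho,X}\lesssim\tn{(W,S)} .
\end{equation}
Thus $G$ has the same regularity as $W$, although its definition contains a horizontal derivative.

Let us check that a small solution of \eqref{frame} solves the original problem. Put
\[
\eta=\eps^{-1}\int_0^tW_3\,dt'\quad(\eps>0),\qquad \eta=-\int_0^t\!\!\int_0^z\dv_xW_\h\,dz'\,dt'\quad(\eps=0).
\]
Then $G=\nabla_\eps\eta$. The function $\eta$ vanishes on $\p Y$ in case (D) and is periodic otherwise. Since $\frac12\le J\le\frac32$, the map $\Phi(t,x,z)=(t,x,z+\eta)$ is a change of variables, and it is the identity at $t=0$. Define
\[
u\circ\Phi=V,\qquad v\circ\Phi=\p_t\eta+V\cdot\nabla_x\eta,\qquad\tau\circ\Phi=S .
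\]
Then $(u,\eps v)\circ\Phi=\wU$, and the chain rule gives
\begin{gather*}
(\nabla_\eps f)\circ\Phi=\nabla^G(f\circ\Phi),\qquad\big((\p_t+u\cdot\nabla_x+v\p_y)f\big)\circ\Phi=(\p_t+V\cdot\nabla_x)(f\circ\Phi),\\
(\dv_xu+\p_yv)\circ\Phi=J^{-1}\big(\p_tJ+\dv_x(JV)\big)=0 .
\end{gather*}
For $\eps>0$, the first equation of \eqref{frame} means that
\begin{equation}\label{pressure}
(\p_t+V\cdot\nabla_x)\wU+\nabla^Gq=\dv^G(\theta L+S)
\end{equation}
for some $q$. Hence \eqref{scaled} holds with $p^\eps\circ\Phi=\eps q$, and $h^\eps=\eta|_{z=0}$. For $\eps=0$ we have $G_\h=0$ and $L=s\otimes e_3$, where $s=J^{-1}\p_zV$. Hence $S=\Sigma(s)$, and the first equation of \eqref{frame} becomes \eqref{limit}.

\subsection{Completing the proof of Theorem \ref{th1}}

Write \eqref{frame} as
\begin{equation}\label{lin}
\p_tW+\theta AW=P(\dv_\eps S+N_1),\qquad\eps\p_tS+S=E(\nabla_\eps W)+N_2,
\end{equation}
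where
\begin{equation}\label{N}
\begin{aligned}
N_1&=\p_tW-\theta\Delta_\eps W-\dv_\eps S-F^T\big[(\p_t+V\cdot\nabla_x)\wU-\dv^G(\theta L+S)\big],\\
N_2&=E(L-\nabla_\eps W)-Q(S,L)-\eps V\cdot\nabla_xS .
\end{aligned}
\end{equation}
We measure $N=(N_1,N_2)$ by $\|N\|_\sharp=\|e^{\gamma t}(N_1,\nabla_\eps N_2)\|_{\rho,X}+\|e^{\gamma t}N_2\|_{\rho,\infty}$. In case (S) all fields are taken equivariant, a property that \eqref{lin} and \eqref{N} preserve. The following two lemmas, proved below, hold uniformly in $\eps\in[0,1]$.

\begin{lem}\label{linear}
Given $N$ with $\|N\|_\sharp<\infty$, the linear system \eqref{lin} with the above initial data has a unique solution, and $\tn{(W,S)}\le C_1(\delta+\|N\|_\sharp)$.
\end{lem}

\begin{lem}\label{nonlinear}
The map $(W,S)\mapsto N$ defined by \eqref{N} vanishes at $0$. For small $R$, it is Lipschitz with constant $CR$ from the ball $\{\tn{(W,S)}\le R\}$ to the norm $\|\cdot\|_\sharp$.
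\end{lem}

For small $\delta$, the contraction principle now gives a unique solution of \eqref{frame} with
\begin{equation}\label{ball}
\tn{(W,S)}\le2C_1\delta .
\end{equation}
By Section \ref{sec:coord} and \eqref{G}, it yields solutions of \eqref{scaled} and \eqref{limit} that satisfy \eqref{decay}. For $\eps>0$ the solution is strong, and moreover $\nabla\tau^\eps\in L^2_{\rm loc}(L^\infty_xL^2_y)$.

Fix $\eps>0$, and let $(\dot U,\dot\tau)$ be the difference between any strong solution with the same data and ours. In the $L^2$ energy estimate, every term has a bounded coefficient except the one containing $\dot U\cdot\nabla\tau^\eps$. That term is at most $C\|\dot U\|_{L^2_xL^\infty_y}\|\nabla\tau^\eps\|_{L^\infty_xL^2_y}\|\dot\tau\|_{L^2}$, and $\|\dot U\|_{L^2_xL^\infty_y}\le C\|\dot U\|_{H^1}$. After absorbing $\nabla\dot U$ by the viscosity, we get on bounded time intervals
\[
\frac d{dt}\|(\dot U,\dot\tau)\|_{L^2}^2\le C'\big(1+\|\nabla\tau^\eps\|_{L^\infty_xL^2_y}^2\big)\|(\dot U,\dot\tau)\|_{L^2}^2,
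\]
with $C'$ depending on $\eps$ and on the two solutions. Gronwall's lemma gives uniqueness, and Theorem \ref{th1} is proved.

\subsection{Proof of Lemma \ref{linear}}

We use de Simon's theorem \cite{dS} in the following form. Let $\mathbb B$ be a closed, densely defined operator on a Hilbert space, with $\|(\zeta+\mathbb B)^{-1}\|\le M/(1+|\zeta|)$ for $\operatorname{Re}\zeta\ge0$. Then $\|e^{-t\mathbb B}\|\le C$, and the solution of $Z'+\mathbb BZ=f$, $Z(0)=0$, satisfies
\begin{equation}\label{dS}
\|(Z',\mathbb BZ)\|_{L^6(0,t_0)}\le C\|f\|_{L^6(0,t_0)}\qquad\text{for all }t_0>0 .
\end{equation}
The constant depends only on $M$, as one sees by applying the theorem to direct sums.

Fix $\xi\neq0$. In case (D), Lemma \ref{stokes} gives $A\ge1$. In case (S), the vertical mean of an equivariant field with values in $\cH$ vanishes. Indeed, its third component is zero by parity, and its horizontal part is both parallel and orthogonal to $\xi$. So in case (S) we restrict $A$ to functions of mean zero, and again $A\ge1$.

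Let $\eps>0$ and $\nu=1/\eps$. Since $P\dv_\eps E(\nabla_\eps W)=-(1-\theta)AW$, the pair $Z=e^{\gamma t}(W,\eps P\dv_\eps S)_\rho$ must solve
\begin{equation}\label{Z}
Z'+(\mathbb A-\gamma+d)Z=f:=e^{\gamma t}(PN_1,P\dv_\eps N_2)_\rho,\qquad
\mathbb A=\begin{pmatrix}\theta A&-\nu\\(1-\theta)A&\nu\end{pmatrix},
\end{equation}
where $D(\mathbb A)=D(A)\times\cH$. Conversely, solve \eqref{Z}, define $W$ from $Z_1$, and define $S$ by the second equation of \eqref{lin}. Then $Z_2$ and $e^{\gamma t}(\eps P\dv_\eps S)_\rho$ solve the same ordinary differential equation with the same data, so \eqref{lin} holds.

\step{Estimate of the resolvent.}
Replace $A$ by a spectral value $\lambda\ge1$, and let $\operatorname{Re}\zeta\ge-2\gamma=-\theta/2$. Then
\[
(\zeta+\mathbb A)^{-1}=\frac1{(\zeta+\nu)D}\begin{pmatrix}\zeta+\nu&\nu\\-(1-\theta)\lambda&\zeta+\theta\lambda\end{pmatrix},\qquad D=\zeta+\theta\lambda+\frac{(1-\theta)\lambda\nu}{\zeta+\nu}.
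\]
Since $\operatorname{Re}(\zeta+\nu)\ge\nu/2$, we have $\operatorname{Re}D\ge\theta\lambda/2$ and $|D|\ge|\zeta|-2\lambda$. Thus $|D|\gtrsim|\zeta|+\lambda$ and $|\zeta+\nu|\gtrsim|\zeta|+\nu$, so every entry is $\lesssim(1+|\zeta|)^{-1}$. By the spectral theorem, \eqref{dS} applies to $\mathbb B=\mathbb A-2\gamma$, uniformly in $\eps$ and $\xi$.

In case (P) the same computation works for $\lambda\ge0$ and $\operatorname{Re}\zeta\ge1$, so \eqref{dS} applies to $\mathbb A+1$. As $T<\infty$, the estimates below then hold with constants depending on $T$.

\step{Estimate of $W$ in $X$.}
The scalar $d$ commutes with $\mathbb A$, and $\|e^{-t(\mathbb A-\gamma)}\|\lesssim e^{-\gamma t}$. With $K_\omega$ as in Lemma \ref{damp}, Duhamel's formula gives
\[
(\gamma+d)\|Z(t)\|\lesssim\langle\xi\rangle\|Z(0)\|+K_{\gamma+d}\|f\|(t).
\]
This bounds $(1+d)Z$ in $L^6_{\rm ul}$. Next, $e^{\gamma t}(Z-Z(0))$ solves the equation for $\mathbb B$ with zero data and source $e^{\gamma t}g$, where $g=f-dZ-(\mathbb A-\gamma)Z(0)$. Apply \eqref{dS} on $(0,n+1)$, use $\|e^{\gamma t}g\|_{L^6(0,n+1)}\lesssim e^{\gamma n}\|g\|_{L^6_{\rm ul}}$, and restrict the result to $(n,n+1)$. We find
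\[
\|((1+d)Z,Z',\mathbb AZ)\|_{L^6_{\rm ul}}\lesssim\|f\|_{L^6_{\rm ul}}+\langle\xi\rangle\|Z(0)\|+\|\mathbb AZ(0)\| .
\]
The last two terms are $\lesssim\langle\xi\rangle^2e^{3a|\xi|/4}(\|(\widehat u_0,\widehat v_0)\|_{H^2}+\|\widehat\tau_0\|_{H^1})$, because the factor $\nu$ cancels the $\eps$ in $Z_2(0)$. The two components of $\mathbb AZ$ add up to $AZ_1$, and $dZ_1=\frac{a\gamma}4|\xi|W_\rho$. With Lemma \ref{stokes}, this bounds $e^{\gamma t}(W,\nabla_\eps W,\nabla_\eps^2W,\p_tW)_\rho$ and $(\nabla_xW)_\rho$ in $X$.

\step{Estimate of $W$ in $L^\infty$.}
For $R\ge1$, one-dimensional interpolation gives
\[
\|(w,\nabla_\eps w)\|_{L^\infty(Y)}\lesssim R^{3/2}\|w\|_{L^2}+R^{-1/2}\|(w,\nabla_\eps w,\nabla_\eps^2w)\|_{L^2}.
\]
Let $w_k$, $k\geq1$, be the averages of $Z_1$ over nested time intervals of length $4^{-k}$ with endpoint $t$. Up to the $X$ norms just bounded, H\"older's inequality gives
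\[
\|w_k-w_{k+1}\|_{L^2}\lesssim4^{-5k/6},\qquad\|(w_k,\nabla_\eps w_k,\nabla_\eps^2w_k)\|_{L^2}\lesssim4^{k/6}.
\]
Taking $R=2^k$, we bound $(w_k-w_{k+1},\nabla_\eps(w_k-w_{k+1}))$ in $L^\infty$ by $C2^{-k/6}$. Summing in $k$ bounds $(Z_1,\nabla_\eps Z_1)$ in $L^\infty_{t,z}$.

\step{Estimate of $S$.}
The function $S'=e^{\gamma t}S_\rho$ solves $\p_tS'+\omega S'=\nu g'$, where $\omega=\nu-\gamma+d$ and $g'=e^{\gamma t}(E(\nabla_\eps W)+N_2)_\rho$. Since $\eps\omega\ge\frac34+\eps d$,
\[
(1+\eps d)\|S'(t)\|_{L^\infty_z}\lesssim\langle\xi\rangle\|S'(0)\|_{L^\infty_z}+K_\omega\|g'\|_{L^\infty_z}(t).
\]
The same inequality holds for $\nabla_\eps S'$ and $\nabla_\eps g'$ in $L^2_z$. As $\eps dS'=\frac{a\gamma}4\eps|\xi|S_\rho$, Lemma \ref{damp}(i) bounds all the terms of $\tn{\cdot}$ that involve $S$.

\medskip
For $\eps=0$ we have $S=E(\nabla_0W)+N_2$ and $\p_tW+AW=P(N_1+\dv_0N_2)$, and the same argument applies with $\mathbb A$ replaced by $A$. Finally, multiply by $\langle\xi\rangle^2$ and take the $L^2_\xi$ norm. The powers of $\langle\xi\rangle$ falling on the data are absorbed because $\rho(0)=3a/4<a$. \qed

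\subsection{Proof of Lemma \ref{nonlinear}}

Let $c(G)$ denote any polynomial in $G$ and $J^{-1}$. By \eqref{G} and Lemma \ref{product}, $c(G)-c(0)$ is a Lipschitz function of $(W,S)$, with values in the algebra normed by $\|\cdot\|_{\rho,\infty}$. The linear terms in \eqref{N} cancel, and $\p_tG$ is linear in $\nabla_xW$. Omitting indices, $N_1$ is therefore a sum of terms $c(G)$ times
\[
G\,\p_tW,\quad G\nabla_\eps^2W,\quad G\nabla_\eps S,\quad\nabla_\eps G\nabla_\eps W,\quad W\nabla_\eps^2G,\quad W(\nabla_\eps G)^2,\quad W\nabla_xW,\quad W^2\nabla_xG .
\]
After multiplication by $e^{\gamma t}$, each is a product of at least two factors controlled by $\tn{(W,S)}$ or \eqref{G}, with at most one factor in $X$ and the others in $L^\infty$. For the last two terms, write
\[
e^{\gamma t}W\nabla_xW=(e^{\gamma t}W)\,\nabla_xW,\qquad e^{\gamma t}W^2\nabla_xG=(e^{\gamma t}W)^2\,(e^{-\gamma t}\nabla_xG).
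\]
Likewise, $N_2$ is a sum of terms $c(G)$ times
\[
G\nabla_\eps W,\quad W\nabla_\eps G,\quad S\nabla_\eps W,\quad SW\nabla_\eps G,\quad W\,\eps\nabla_xS .
\]
Here all factors are controlled in $L^\infty$, and one of them carries the weight $e^{\gamma t}$. Applying $\nabla_\eps$ produces at most one of the factors $\nabla_\eps^2W$, $\nabla_\eps^2G$, $\nabla_\eps S$, $\eps\nabla_x\nabla_\eps S$, which are controlled in $X$. All these expressions are multilinear of degree at least two, so the Lipschitz bound follows. \qed

\section{Convergence to the hydrostatic model: Proof of Theorem \ref{th2}}

We compare the two solutions in their own material coordinates. Both are approximate solutions of the hydrostatic system with relaxation
\begin{equation}\label{relax}
\left\{\begin{aligned}
&\p_tJ+\dv_x(JV)=0,\qquad\textstyle\int_YJ\,dz=1,\qquad s=J^{-1}\p_zV,\\
&\p_tV+V\cdot\nabla_xV+\nabla_x\varpi=J^{-1}\p_z(\theta s+S_{\h3})+f,\qquad\p_z\varpi=0,\\
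&\eps\p_tS+S+Q(S,s\otimes e_3)=E(s\otimes e_3)+g .
\end{aligned}\right.
\end{equation}
Call a solution $(V,S,J)$ of \eqref{relax} \emph{admissible} if $V=0$ and $J=1$ on $\p Y$ in case (D), if it has the symmetries of case (S) in that case, and if
\begin{equation}\label{adm}
\|(e^{\gamma t}(V,\p_zV,S),\,J-1,\,\p_zJ)\|_{a/3,\infty}+\|e^{\gamma t}(\p_tV,\p_z^2V,\p_zS)\|_{a/3,X}\le C_0\delta .
\end{equation}
Here $C_0$ is a fixed constant, large enough for the triples used below, and $\delta_0$ is decreased accordingly. Differences are measured with a smaller radius:
\[
r(t)=\tfrac a8(1+e^{-\mu t}),\qquad|f|_{k,l}=\|f\|_{r,L^k_tL^l_z},\qquad|f|_0=\|\langle\xi\rangle^2e^{a|\xi|/4}\widehat f\|_{L^2_{\xi,z}} .
\]
The proof rests on three lemmas. Let $(V^\eps,S^\eps,J^\eps)$, $\eps\in[0,1]$, be given by \eqref{ball}, and let $s^\eps=(J^\eps)^{-1}\p_zV^\eps$.

\begin{lem}\label{stab}
Let $(V_i,S_i,J_i)$, $i=1,2$, be admissible for the same $\eps\in[0,1]$, with sources $(f_i,g_i)$. Put $(w,\vs,j)=(V_1-V_2,S_1-S_2,J_1-J_2)$, and let $f_1-f_2=f'+f''$. Then
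\[
|e^{\mu t}(w,\sqrt\eps\,\vs)|_{\infty,2}+|e^{\mu t}(\p_zw,\vs)|_{2,2}+|j|_{\infty,2}\lesssim\cE,
\]
where $\cE=|(w,\sqrt\eps\,\vs,j)(0)|_0+|e^{\mu t}f'|_{1,2}+|e^{\mu t}(f'',g_1-g_2)|_{2,2}$.
\end{lem}

\begin{lem}\label{consist}
The triple $(V^\eps,S^\eps,J^\eps)$ is admissible, with $\|e^{\gamma t}(f,g)\|_{a/3,X}\lesssim\eps\delta$. Moreover, $h^\eps$ has the properties stated in Theorem \ref{th2}.
\end{lem}

\begin{lem}\label{timeder}
The limit solution satisfies $|e^{\mu t}\p_t(s^0,S^0)|_{2,2}\lesssim\delta$.
\end{lem}

\subsection{Completing the proof of Theorem \ref{th2}}

\step{Estimate in material coordinates.}
Regard $\tau^L$ as a function of $(t,x,z)$. On the algebra with norm $\|\langle\xi\rangle^2e^{a|\xi|/2}\widehat f\|_{L^2_\xi H^1_z}$, the operator $Q_0$ has norm at most $C\delta\le\frac18$. Expanding the exponential and using $e^{-t/4\eps}(t/\eps)^n/n!\le4^n$, we get
\begin{equation}\label{layer}
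\|e^{3t/4\eps}\tau^L\|_{a/2,L^\infty_tH^1_z}\lesssim\delta .
\end{equation}
Hence $(V^0,S^0+\tau^L,J^0)$ is admissible for the parameter $\eps$, with sources
\[
f=-(J^0)^{-1}\p_z\tau^L_{\h3},\qquad g=\eps\p_tS^0+Q\big(\tau^L,(s^0-\p_zu_0)\otimes e_3\big).
\]
It has the same initial value as $(V^\eps,S^\eps,J^\eps)$. Since $r$ decreases, Lemma \ref{timeder} gives $|t^{-1/2}(s^0-\p_zu_0)|_{\infty,2}\lesssim\delta$. By \eqref{layer},
\[
|e^{\mu t}f|_{1,2}+|t^{1/2}e^{\mu t}\tau^L|_{2,\infty}\lesssim\eps\delta,
\]
and therefore $|e^{\mu t}g|_{2,2}\lesssim\eps\delta$. With $\vs^\eps=S^\eps-S^0-\tau^L$, Lemmas \ref{stab} and \ref{consist} yield
\begin{equation}\label{framerate}
|e^{\mu t}(V^\eps-V^0,\sqrt\eps\,\vs^\eps)|_{\infty,2}+|e^{\mu t}(\p_z(V^\eps-V^0),\vs^\eps)|_{2,2}+|J^\eps-J^0|_{\infty,2}\lesssim\eps\delta .
\end{equation}
It follows that $|e^{\mu t}(s^\eps-s^0)|_{2,2}\lesssim\eps\delta$ as well.

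\step{Return to Eulerian coordinates.}
Let $y^\eps=\int_0^zJ^\eps\,dz'=z+\eta^\eps-h^\eps$, with $h^0=0$. Composing $(u^\eps_*,\p_yu^\eps_*,\tau^\eps_*)$ with $y^\eps$ gives $(V^\eps,s^\eps,S^\eps)$, and composing $(u,\p_yu,\Sigma(\p_yu))$ with $y^0$ gives $(V^0,s^0,S^0)$. By \eqref{framerate} and \eqref{cont},
\[
\|y^\eps-y^0\|_{L^\infty}\lesssim\eps\delta,\qquad\|y^\eps(t)-z\|_{L^\infty}\lesssim\delta t .
\]
Every convex combination of $y^\eps$, $y^0$ and $z$ has slope in $[\frac12,\frac32]$. For two such maps $y',y''$, the fundamental theorem of calculus thus gives
\[
\|\phi\circ y'-\phi\circ y''\|_{L^2}\lesssim\|y'-y''\|_{L^\infty}\|\p_y\phi\|_{L^2}.
\]
Apply this with $(y',y'')=(y^\eps,y^0)$ to $\phi=u$, $\p_yu$ and $\Sigma(\p_yu)$, using \eqref{adm}. Apply it with $(y',y'')=(y^\eps,z)$ to $\phi=\tau^L$, using \eqref{layer}. Together with \eqref{framerate}, this proves \eqref{rate}.

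In cases (D) and (S) we have $\eta^\eps=y^\eps-z$, so that
\[
v^\eps\circ y^\eps=-\int_0^z\dv_x(J^\eps V^\eps)\,dz'+V^\eps\cdot\nabla_xy^\eps .
\]
The same formula holds for $v\circ y^0$. Since \eqref{framerate} controls horizontal derivatives, the bound for $v^\eps-v$ follows in the same way.

\step{Optimality.}
If $(u_0,v_0)=0$, then $V^0=0$, $S^0=0$ and $\tau^L=e^{-t/\eps}\tau_0$. Since $\p_z^2\tau_{0,\h3}\not\equiv0$, there is $\phi\in C_c^\infty(\R^2\times(0,1);\R^2)$ with $\int\phi\,dz=0$ and $\langle\tau_{0,\h3},\p_z\phi\rangle\ne0$. Test the equation for $V^\eps$ in \eqref{relax} against $\phi$ over $0<t<\eps$. The pressure drops out, and $\p_z(\phi/J^\eps)=\p_z\phi+O(t)$. By \eqref{framerate} and Lemma \ref{consist},
\[
\langle V^\eps(\eps),\phi\rangle=-\eps(1-e^{-1})\langle\tau_{0,\h3},\p_z\phi\rangle+O(\eps^{3/2}).
\]
The $L^2$ norms of $u^\eps$ and $V^\eps$ are comparable, so Theorem \ref{th2} is proved.

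\subsection{Proof of Lemma \ref{stab}}

Let $d_*=-r'|\xi|=\frac{a\mu}8e^{-\mu t}|\xi|$, and let $\Lambda$ be the multiplier with symbol $d_*^{1/2}$. Set
\[
\cN=|e^{\mu t}(w,\sqrt\eps\,\vs)|_{\infty,2}+|e^{\mu t}(w,\p_zw,\Lambda w,\vs)|_{2,2}+|j|_{\infty,2}+|\Lambda j|_{2,2},
\]
which is finite by \eqref{adm}. Two consequences of \eqref{adm} are used throughout. Since $r\le a/4$, its bounds persist at radius $r$ after any fixed number of horizontal derivatives. Since $\gamma=2\mu$, the quantities weighted there by $e^{\gamma t}$ are square integrable in time with the weight $e^{\mu t}$.

\step{Estimate of $j$.}
We have $\p_tj+\dv_xM=0$, where $M=J_1w+jV_2$. As $M-w=(J_1-1)w+jV_2$, Lemma \ref{product} gives
\begin{equation}\label{M}
|e^{\mu t}(M-w)|_{\infty,2}+|e^{\mu t}(M-w,\Lambda(M-w))|_{2,2}\lesssim\delta\cN .
\end{equation}
For each $\xi$ we have $\frac12\frac d{dt}\|j_r\|^2+d_*\|j_r\|^2\lesssim d_*\|e^{\mu t}M_r\|\,\|j_r\|$. Hence
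\begin{equation}\label{j}
|j|_{\infty,2}+|\Lambda j|_{2,2}\lesssim\cE+|e^{\mu t}\Lambda w|_{2,2}+\delta\cN .
\end{equation}

\step{The equations for $w$ and $\vs$.}
Write $\Pi_i=\theta s_i+(S_i)_{\h3}$ and $s_1-s_2=\p_zw+R_0$, where
\[
R_0=(J_1^{-1}-1)\p_zw-j(J_1J_2)^{-1}\p_zV_2 .
\]
With $\varpi=\varpi_1-\varpi_2$, subtraction gives
\begin{equation}\label{diff}
\p_tw+\nabla_x\varpi=\p_z(\theta\p_zw+\vs_{\h3})+\mathcal F,\qquad\eps\p_t\vs+\vs=E(\p_zw\otimes e_3)+\mathcal G .
\end{equation}
Here $\mathcal F=\p_zR_1+R_2+\dv_xR_3+R_4$, and
\begin{align*}
R_1&=\theta R_0+(J_1^{-1}-1)(\Pi_1-\Pi_2),\qquad R_3=-w\otimes V_1,\qquad R_4=f',\\
R_2&=-\p_z(J_1^{-1})(\Pi_1-\Pi_2)-j(J_1J_2)^{-1}\p_z\Pi_2+w\dv_xV_1-w\cdot\nabla_xV_2+f'',\\
\mathcal G&=E(R_0\otimes e_3)-Q(\vs,s_1\otimes e_3)-Q(S_2,(s_1-s_2)\otimes e_3)+g_1-g_2 .
\end{align*}
We estimate $j\,\p_z\Pi_2$ by $|j|_{\infty,2}|e^{\mu t}\p_z\Pi_2|_{2,2}$. In all other products the admissible factor is taken in $L^\infty_z$. This gives
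\begin{equation}\label{sources}
|e^{\mu t}(R_1,\mathcal G)|_{2,2}+|e^{\mu t}R_2|_{2,1}+|e^{2\mu t}\Lambda R_3|_{2,2}+|e^{\mu t}R_4|_{1,2}\lesssim\cE+\delta\cN .
\end{equation}

\step{Elimination of the pressure.}
The field $w$ is not orthogonal to $\nabla_x\varpi$, so we correct it. Since $\int_Yj\,dz=0$, we have $\dv_x\int_YM\,dz=0$. Fix $\chi\in C_c^\infty(0,1)$ with integral $1$, and put
\[
m=\int_Y(M-w)\,dz,\qquad w^\natural=w+\chi m .
\]
Then $\dv_x\int_Yw^\natural\,dz=0$, $w^\natural$ vanishes on $\p Y$, and $m$ obeys the bound \eqref{M}. The pair $(w^\natural,\vs)$ solves \eqref{diff} with the sources
\[
\mathcal F^\natural=\mathcal F+\chi\p_tm-\theta\chi''m,\qquad\mathcal G^\natural=\mathcal G-E(\chi'm\otimes e_3).
\]
We claim that they admit a decomposition satisfying \eqref{sources}. Only $\chi\p_tm$ needs an argument. From $\p_tj=-\dv_xM$,
\[
\p_tm=\int_Y\big[w\,\p_tJ_1+j\,\p_tV_2+M\cdot\nabla_xV_2-\dv_x(V_2\otimes M)\big]dz+\int_Y(J_1-1)\p_tw\,dz .
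\]
The first three terms are of type $R_2$, and the fourth is of type $\dv_xR_3$. In the last integral we insert \eqref{diff}. \emph{The function $J_1-1$ has mean zero and vanishes on $\p Y$}, so neither the pressure nor a boundary term appears. The integral equals
\[
\int_Y\big[-\p_zJ_1(\theta\p_zw+\vs_{\h3}+R_1)+(J_1-1)(R_2+R_4)-R_3\nabla_xJ_1\big]dz+\dv_x\int_Y(J_1-1)R_3\,dz .
\]
Each term is of one of the types in \eqref{sources} and carries a factor of size $\delta$. For the two terms containing $R_3$, we also use $|e^{2\mu t}R_3|_{2,2}\lesssim\delta\cN$. The claim follows.

\step{Energy estimate.}
Fix $\xi$. Let $\mathbf w=e^{\mu t}w^\natural_r$, $\mathbf s=e^{\mu t}\vs_r$ and $c=\frac1{2(1-\theta)}$. Test the two equations against $\mathbf w$ and $c\,\mathbf s$. The pressure drops out and the coupling terms cancel, leaving
\begin{multline*}
\Big(\frac12\frac d{dt}+d_*-\mu\Big)\big(\|\mathbf w\|^2+c\eps\|\mathbf s\|^2\big)+\theta\|\p_z\mathbf w\|^2+c\|\mathbf s\|^2\\
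=e^{\mu t}\operatorname{Re}\big(\langle\mathcal F^\natural_r,\mathbf w\rangle+c\langle\mathcal G^\natural_r,\mathbf s\rangle\big).
\end{multline*}
In cases (D) and (S) we have $\|\mathbf w\|\le\|\p_z\mathbf w\|$. Indeed, in case (S) the mean of $w^\natural$ is equivariant and divergence free, hence zero. The terms with $\mu=\theta/8$ are therefore absorbed. In case (P) we use Gronwall's lemma on $[0,T]$ instead.

The four types of terms in $\mathcal F^\natural$ are paired with $\|\p_z\mathbf w\|$, $\|\mathbf w\|_{L^\infty_z}\lesssim\|\mathbf w\|_{H^1_z}$, $d_*^{1/2}\|\mathbf w\|$ and $\sup_t\|\mathbf w\|$, respectively. For the third type we use $|\xi|\lesssim e^{\mu t}d_*$. Apply Young's inequality, integrate in $t$, and then take the norm in $\xi$. We obtain
\[
|e^{\mu t}(w^\natural,\sqrt\eps\,\vs)|_{\infty,2}+|e^{\mu t}(w^\natural,\p_zw^\natural,\Lambda w^\natural,\vs)|_{2,2}\lesssim\cE+\delta\cN .
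\]
By \eqref{M}, $w^\natural$ may be replaced by $w$. Then \eqref{j} gives $\cN\lesssim\cE+\delta\cN$, and the lemma follows for small $\delta$. \qed

\subsection{Proof of Lemmas \ref{consist} and \ref{timeder}}

\begin{proof}[Proof of Lemma \ref{consist}]
The bound \eqref{adm} follows from \eqref{ball} and \eqref{G}. In case (D), $J=1$ on $\p Y$ because $\dv_xW_\h=0$ there. For $\eps=0$ the sources vanish, so let $\eps>0$. Below, horizontal derivatives are absorbed by lowering the radius slightly, between $a/2$ and $a/3$.

We first show that
\begin{equation}\label{vertical}
\|(e^{\gamma t}W_3,G_\h)\|_{2a/5,\infty}\lesssim\eps\delta .
\end{equation}
We have $\p_zW_3=-\eps\dv_xW_\h$ and $\p_zG_\h=\eps\nabla_xG_3$. In cases (D) and (S), both $W_3$ and $G_\h$ vanish at $z=0$. This gives \eqref{vertical} and $h^\eps=0$.

In case (P), let $\rho_1=\frac a{20}(8+e^{-\gamma t})$ and $\beta=\|W_3\|_{\rho_1,\infty}$. Since $T<\infty$, Lemma \ref{damp}(ii) gives $\|(G_\h,\wU_3)\|_{\rho_1,\infty}\lesssim\beta$. Multiply the third component of \eqref{pressure} by $J$ and integrate over $\T$. Using \eqref{cont} and the identity
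\[
J\dv^G\phi=\eps\dv_x(J\phi_\h)+\p_z(\phi_3-G_\h\cdot\phi_\h),
\]
we find that $n=\int_\T J\wU_3\,dz$ satisfies
\[
\p_tn=\dv_x\int_\T\big[\eps J(\theta L+S)_{3\h}-W_\h\wU_3\big]dz,\qquad n(0)=\eps\int_\T v_0\,dz .
\]
Lemma \ref{damp}(ii) yields $\|n\|_{\rho_1,\infty}\lesssim\eps\delta+\delta\beta$. Now $\int_\T JW_3\,dz=n-\int_\T JG_\h\cdot V\,dz$, and $W_3$ differs from this average by at most $C\eps\delta$, because $\p_zW_3=-\eps\dv_xW_\h$. Hence $\beta\lesssim\eps\delta+\delta\beta$. This proves \eqref{vertical} and $|h^\eps|\lesssim\delta$.

It remains to compute the sources. The horizontal part of $\nabla^G$ is $\nabla^G_\h=\eps\nabla_x-J^{-1}G_\h\p_z$. We have $L_{\h3}=s$, and the other entries of $L$ are $\nabla^G_\h\wU$ and $J^{-1}\p_z(W_3+G_\h\cdot V)$. By \eqref{vertical}, $e^{\gamma t}(L-s\otimes e_3)$ is of size $\eps\delta$ in $L^\infty$. Therefore so is $e^{\gamma t}g$, where
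\[
g=E(L-s\otimes e_3)-Q(S,L-s\otimes e_3)-\eps V\cdot\nabla_xS .
\]
The third component of \eqref{pressure} shows that $e^{\gamma t}\p_zq$ is of size $\delta$ in $X$. With $\varpi=\eps q|_{z=0}$, its horizontal components give
\[
f=\nabla^G_\h\cdot(\theta L+S)_{\h\h}-\eps\nabla_x\int_0^z\p_zq\,dz'+J^{-1}G_\h\p_zq .
\]
Every term contains a factor $\eps$ or $G_\h$, so $e^{\gamma t}f$ is of size $\eps\delta$ in $X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{timeder}]
Extend the limit solution to $-1\le t\le0$ by
\[
J^0=1-t\dv_xu_0,\qquad V^0=u_0/J^0,\qquad S^0=\Sigma\big((J^0)^{-1}\p_zV^0\big).
\]
The extension is continuous at $t=0$ and satisfies the boundary and symmetry conditions. For $t<0$ it solves \eqref{relax} with $\eps=0$, $\varpi=0$, $g=0$, and a source $f$ of size $\delta$ in $L^\infty_tL^2_z$ at radius $a/3$.

For $0<\alpha<1$, the delayed triple $(V^0,S^0,J^0)(t-\alpha)$ is therefore admissible. Its source is supported in $[0,\alpha]$, and $|e^{\mu t}f|_{1,2}\lesssim\alpha\delta$. Its initial velocity and Jacobian differ from $(u_0,1)$ by at most $C\alpha\delta$ in the norm $|\cdot|_0$. Compare it with $(V^0,S^0,J^0)$ by Lemma \ref{stab}, divide by $\alpha$, and let $\alpha\to0$. By weak compactness, $|e^{\mu t}\p_t(\p_zV^0,S^0)|_{2,2}\lesssim\delta$. The bound for $\p_ts^0$ then follows from \eqref{cont}.
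\end{proof}

\appendix

\section{Proof of Proposition \ref{counter}}

Suppose that \eqref{false} holds, and let $\bar u=\int_\T u\,dy$. Averaging \eqref{limit} gives
\[
\p_t\bar u+\dv_x\int_\T u\otimes u\,dy+\nabla_xp=0,\qquad\dv_x\bar u=0 .
\]
Since $\bar u(0)=0$ and $\bar u(t)\to0$ in $L^2$ as $t\to\infty$, we deduce that
\begin{equation}\label{curl}
\operatorname{curl}_x\dv_x\int_0^\infty\!\!\int_\T u\otimes u\,dy\,dt=0 .
\end{equation}
The Leray projection gives $\|\p_t\bar u\|_{L^2}=O(\alpha^2e^{-2Kt})$. Integrating from $t=\infty$, we get $\|\bar u\|_{L^2_{t,x}}=O(\alpha^2)$.

With either normalization, $|v|\le\|\dv_xu\|_{L^\infty}$. By \eqref{false}, the field $u-\bar u$ therefore solves $(\p_t-\p_y^2)(u-\bar u)=N$, where $N$ has vertical mean zero and $\|N\|_{L^2_{t,x,y}}=O(\alpha^2)$. Poincar\'e's inequality now gives $\|u-e^{-4\pi^2t}u_0\|_{L^2_{t,x,y}}=O(\alpha^2)$. Consequently,
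\[
\int_0^\infty\!\!\int_\T u\otimes u\,dy\,dt=\frac{\alpha^2}{16\pi^2}e^{-2|x|^2}e_1\otimes e_1+O(\alpha^3)\qquad\text{in }L^1(\R^2).
\]
But $\operatorname{curl}_x\dv_x(e^{-2|x|^2}e_1\otimes e_1)=-\p_{x_1}\p_{x_2}e^{-2|x|^2}$ is not zero. Testing \eqref{curl} against a fixed function gives a contradiction for small $\alpha$. \qed

\section{Auxiliary estimates}

\begin{lem}\label{product}
Let $B,B_1,B_2$ be among the spaces $L^k_tL^l_z$ and $X$, and suppose that multiplication maps $B_1\times B_2$ boundedly into $B$. Then $\|fg\|_{\rho,B}\le C\|f\|_{\rho,B_1}\|g\|_{\rho,B_2}$. Similarly, $\Lambda(fg)$ is bounded by the sum of such bounds for the pairs $(\Lambda f,g)$ and $(f,\Lambda g)$, with possibly different spaces for the two pairs.
\end{lem}

\begin{proof}
The triangle inequality gives $|(fg)_\rho|\le C|f_\rho|*_\xi|g_\rho|$. Take the norm in $B$ under the convolution integral. Then use $\langle\xi\rangle^2\le C(\langle\xi-\xi'\rangle^2+\langle\xi'\rangle^2)$, Young's inequality, and $\langle\xi\rangle^{-2}\in L^2(\R^2)$. For $\Lambda$, use also $|\xi|^{1/2}\le|\xi-\xi'|^{1/2}+|\xi'|^{1/2}$.
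\end{proof}

In particular, $\|\cdot\|_{\rho,\infty}$ is an algebra norm. By Neumann series, $f\mapsto(1+f)^{-1}-1$ is Lipschitz near $0$ in this norm.

\begin{lem}\label{damp}
{\rm(i)} If $\omega(t)>0$ is nonincreasing, the operator
\[
K_\omega f(t)=\omega(t)\int_0^te^{-\int_{t'}^t\omega}|f(t')|\,dt'
\]
is bounded on $L^\infty$ and on $L^6_{\rm ul}$, by an absolute constant.

{\rm(ii)} Let $\rho=c_1+c_2e^{-\gamma t}$ with $c_1,c_2>0$, and let $\phi^\flat=\int_0^t\nabla_x\phi\,dt'$. For $B=L^\infty_{t,z}$ or $B=X$,
\[
\|\phi^\flat\|_{\rho,B}\le C\|e^{\gamma t}\phi\|_{\rho,B},\qquad\|e^{-\gamma t}\phi^\flat\|_{\rho,B}\le C\|\phi\|_{\rho,B},
\]
where $C$ depends only on $c_2\gamma$.
\end{lem}

\begin{proof}
(i) The kernel is at most $\omega(t)e^{-(t-t')\omega(t)}$. So $K_\omega f$ is dominated by the Hardy--Littlewood maximal function of $f$, extended by zero. Averages over intervals longer than $1$ are bounded by $C\|f\|_{L^6_{\rm ul}}$, and the maximal theorem handles the shorter ones.

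(ii) With $d=c_2\gamma e^{-\gamma t}|\xi|$, we have
\[
|\phi^\flat_\rho(t)|\le|\xi|\int_0^te^{-\int_{t'}^td}|\phi_\rho(t')|\,dt' .
\]
The second bound follows from (i). For the first, we must bound the operator with kernel $k(t,t')=d(t')e^{-\int_{t'}^td}$. Since $\int_0^tk\,dt'\le1$, it is bounded on $L^\infty$. For $t'\ge t-1$, the kernel is at most $e^\gamma$ times that of $K_d$. For $t'\le t-1$, we have $k(t,t')\le e^\gamma\int_{t'}^{t'+1}k(t,t'')\,dt''$. By Fubini's theorem, this part of the operator maps $L^6_{\rm ul}$ boundedly into $L^\infty$.
\end{proof}

\begin{lem}\label{stokes}
The operator $A$ is self-adjoint and nonnegative, and $A\ge\pi^2$ in case {\rm(D)}. Uniformly in $\eps\in[0,1]$ and $\xi\ne0$,
\[
\|(\nabla_\eps w,\nabla_\eps^2w)\|_{L^2}\le C(\|Aw\|_{L^2}+\|w\|_{L^2}).
\]
\end{lem}

\begin{proof}
On $\T$, the operator $A=-\Delta_\eps$ is diagonal in Fourier series, and the statement is immediate. In case (D), consider the self-adjoint operator defined by the form $\|\nabla_\eps w\|^2$ on $\cH\cap H^1_0$. It suffices to prove the $H^2$ bound for $w$ in its domain. Let $f$ be the image of $w$, and let $\kappa=\eps|\xi|$. From
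\[
(\pi^2+\kappa^2)\|w\|^2\le\|\nabla_\eps w\|^2\le\|f\|\,\|w\|
\]
we get $(1+\kappa)\|\nabla_\eps w\|\le C\|f\|$. As $\p_z^2w_3=-i\eps\xi\cdot\p_zw_\h$, only $\p_z^2w_\h$ remains to be bounded.

We have $-\Delta_\eps w_\h+i\xi p=f_\h$ for some $p(z)$. If $\eps=0$, then $p$ is constant. If $\eps>0$, then $\p_zp=\eps(f_3+\Delta_\eps w_3)$. In both cases $|\xi|\,\|\p_zp\|\le C\kappa\|f\|$. Divide $(0,1)$ into intervals $I$ of length $\ell$ comparable to $(1+\kappa)^{-1}$. Test the equation for $w_\h$ against a bump function of integral $1$ adapted to $I$, and apply Poincar\'e's inequality on $I$. This gives
\[
|\xi|\,\|p\|_{L^2(I)}\le C\big(\|f\|_{L^2(I)}+\kappa^2\|w\|_{L^2(I)}+\ell^{-1}\|\p_zw\|_{L^2(I)}+\ell|\xi|\,\|\p_zp\|_{L^2(I)}\big).
\]
Summing the squares yields $|\xi|\,\|p\|\le C\|f\|$, and hence $\|\p_z^2w_\h\|\le C\|f\|$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCG} G.~Bayada, L.~Chupin and B.~Grec, \emph{Viscoelastic fluids in thin domains: a mathematical proof}, arXiv:0811.3331.
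\bibitem{BD} R.~Bianchini and V.~Duch\^ene, \emph{On the hydrostatic limit of stably stratified fluids with isopycnal diffusivity}, arXiv:2206.01058.
\bibitem{Bre} Y.~Brenier, \emph{Homogeneous hydrostatic flows with convex velocity profiles}, Nonlinearity \textbf{12} (1999), 495--512.
\bibitem{Che} J.-Y.~Chemin, \emph{Le syst\`eme de Navier--Stokes incompressible soixante dix ans apr\`es Jean Leray}, S\'emin. Congr. \textbf{9}, Soc. Math. France, 2004, 99--123.
\bibitem{CL} J.-Y.~Chemin and N.~Lerner, \emph{Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes}, J. Differential Equations \textbf{121} (1995), 314--328.
\bibitem{CM} J.-Y.~Chemin and N.~Masmoudi, \emph{About lifespan of regular solutions of equations related to viscoelastic fluids}, SIAM J. Math. Anal. \textbf{33} (2001), 84--112.
\bibitem{DM} R.~Danchin and P.~B.~Mucha, \emph{A Lagrangian approach for the incompressible Navier--Stokes equations with variable density}, Comm. Pure Appl. Math. \textbf{65} (2012), 1458--1480.
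\bibitem{dS} L.~de Simon, \emph{Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine}, Rend. Sem. Mat. Univ. Padova \textbf{34} (1964), 205--223.
\bibitem{GMV} D.~G\'erard-Varet, N.~Masmoudi and V.~Vicol, \emph{Well-posedness of the hydrostatic Navier--Stokes equations}, Anal. PDE \textbf{13} (2020), 1417--1455.
\bibitem{GS} C.~Guillop\'e and J.-C.~Saut, \emph{Existence results for the flow of viscoelastic fluids with a differential constitutive law}, Nonlinear Anal. \textbf{15} (1990), 849--869.
\bibitem{LY} W.-X.~Li and T.~Yang, \emph{3D hyperbolic Navier--Stokes equations in a thin strip: global well-posedness and hydrostatic limit in Gevrey space}, Commun. Math. Anal. Appl. \textbf{1} (2022), 471--502.
\bibitem{LLT} Q.~Lin, X.~Liu and E.~S.~Titi, \emph{On the effect of fast rotation and vertical viscosity on the lifespan of the 3D primitive equations}, arXiv:2203.04922.
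\bibitem{LM} P.-L.~Lions and N.~Masmoudi, \emph{Global solutions for some Oldroyd models of non-Newtonian flows}, Chinese Ann. Math. Ser. B \textbf{21} (2000), 131--146.
\bibitem{MT} L.~Molinet and R.~Talhouk, \emph{Newtonian limit for weakly viscoelastic fluid flows}, arXiv:0803.0228.
\bibitem{Old} J.~G.~Oldroyd, \emph{On the formulation of rheological equations of state}, Proc. Roy. Soc. London Ser. A \textbf{200} (1950), 523--541.
\bibitem{PYZ} M.~Paicu, T.~Yu and N.~Zhu, \emph{On the hydrostatic approximation of 3D Oldroyd-B model}, arXiv:2503.02638.
\bibitem{PZZ} M.~Paicu, P.~Zhang and Z.~Zhang, \emph{On the hydrostatic approximation of the Navier--Stokes equations in a thin strip}, Adv. Math. \textbf{372} (2020), 107293.
\bibitem{Ren} M.~Renardy, \emph{Ill-posedness of the hydrostatic Euler and Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{194} (2009), 877--886.
\bibitem{WW} C.~Wang and Y.~Wang, \emph{Optimal Gevrey stability of hydrostatic approximation for the Navier--Stokes equations in a thin domain}, arXiv:2206.03873.
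\bibitem{Zak} V.~E.~Zakharov, \emph{Benney equations and quasiclassical approximation in the method of the inverse problem}, Funct. Anal. Appl. \textbf{14} (1980), 89--98.
\end{thebibliography}

\end{document}
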